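\documentclass[12pt]{amsart}
\usepackage[margin=25truemm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cone}{Cone}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
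\newcommand{\cV}{\mathcal{V}}

\title[Half-spherical twists via resolutions]{A short construction of half-spherical twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
    We give a short proof of Arai's theorem that the twist along a spherical object coming from a fiber of a flat family $X \to T$ restricts to an autoequivalence of the derived category of that fiber.
    When the dual of the object is computed with an injective resolution of $\cO_X$, the kernel of the twist is, term by term, a complex of sheaves on $X \times_T X$.
    Its inverse is obtained from Brown representability.
    The proof needs neither Grothendieck duality nor relatively perfect complexes.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
Seidel and Thomas \cite{ST} attached to a spherical object $\cF$ on a smooth variety $X$ an autoequivalence $T_{\cF}$ of $D^b(X)$.
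Its kernel is the cone of an evaluation morphism from $\cF^\vee \boxtimes \cF$ to the structure sheaf of the diagonal.
If $X$ is the total space of a family and $\cF$ comes from a fiber, one can ask whether $T_{\cF}$ also acts on the derived category of that fiber.

Huybrechts and Thomas \cite[Proposition 2.7]{HT} showed that it does for suitable $\mathbb{P}^n$-objects in smooth families over a curve, and that the resulting action is the $\mathbb{P}^n$-twist.
Karube \cite{Karube} restricted spherical twists to singular fibers of elliptic surfaces.
The general case is due to Arai \cite{Arai}, who named the resulting functors \emph{half-spherical twists} and applied them to elliptic surfaces and to a degenerate K3 surface \cite{Arai, AraiK3}.

\subsection{Half-spherical twists}
The purpose of this paper is to simplify the proof of Arai's theorem \cite[Theorem 1.2]{Arai}.
We include the uniqueness and the invertibility of the kernel, which are stated in \cite[Proposition 4.2]{Arai}.

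\begin{theorem}[Proposition \ref{prop:lift} and Corollary \ref{cor:main}]\label{thm:main}
    Let $k$ be an algebraically closed field, $\pi \colon X \to T$ a flat morphism of smooth quasi-projective $k$-varieties, and $i \colon X_0 \hookrightarrow X$ the scheme-theoretic fiber at a closed point $0 \in T$.
    Suppose that $\cE \in D^b(X_0)$ has spherical push-forward $i_*\cE$.
    \begin{enumerate}
        \item There is a kernel $\cR \in D^b(X \times_T X)$ with $\Phi_{\cR} \cong T_{i_*\cE}$.
        \item The kernel $\cR$ is invertible under convolution. Up to isomorphism, it is the only object of $D_{qc}(X \times_T X)$ inducing $T_{i_*\cE}$ on $D^b(X)$.
        \item The derived restriction of $\cR$ to $X_0 \times_k X_0$ is the kernel of an autoequivalence $H_{\cE}$ of $D^b(X_0)$, and both squares of
              \[
                  \begin{tikzcd}
                      D^b(X_0) \ar[r, "i_*"] \ar[d, "H_{\cE}"'] & D^b(X) \ar[r, "i^*"] \ar[d, "T_{i_*\cE}"] & D^b(X_0) \ar[d, "H_{\cE}"] \\
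                      D^b(X_0) \ar[r, "i_*"'] & D^b(X) \ar[r, "i^*"'] & D^b(X_0)
                  \end{tikzcd}
              \]
              commute up to natural isomorphism.
    \end{enumerate}
\end{theorem}

The plan of lifting the kernel to $X \times_T X$ and then restricting it to the fiber is that of \cite{HT, Arai}.
The restriction step is a standard base change argument, which appears in the work of Chen \cite{Chen}.
We replace the other two steps.

For (1), the proofs in \cite{HT, Arai} construct a morphism in the derived category of $X \times_T X$, and must then identify its push-forward with the evaluation morphism.
This requires compatibilities among Grothendieck duality, the K\"unneth isomorphism, and cup products, which are verified in \cite[Appendices A.2 and A.3]{Arai}.
Related compatibilities were established by Anno and Logvinenko \cite{AL}.
We work with complexes instead.
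If $\cI$ is an injective resolution of $\cO_X$, then each term of the cone of
\[
    \mathcal{H}om^\bullet(i_*\cE, \cI) \boxtimes i_*\cE \longrightarrow \Delta_*\cI, \qquad \varphi \otimes s \longmapsto \varphi(s),
\]
is the direct sum of a sheaf on $X_0 \times_k X_0$ and a sheaf on the diagonal.
Both subschemes lie in $X \times_T X$, so this cone is already the required kernel.
Computing twists with complexes of injectives goes back to \cite{ST}; our observation is that this particular model leaves nothing to lift.

For (2), Arai checks that $\cR$ is relatively perfect and properly supported, applies Rizzardo's theorem on adjoint kernels \cite{Rizzardo}, and then invokes a general uniqueness theorem for kernels.
For proper families there are also fiberwise criteria for equivalence \cite{GLMP, GL}, which likewise rest on relative perfectness and duality.
We define the inverse of $\cR$ as the object representing $\Hom(\cR * -, \cO_\Delta)$, so no finiteness condition has to be checked.
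The idea of producing adjoints by Brown representability is Neeman's \cite{Neeman}.
We then need uniqueness only for the kernel of the identity functor.
This case is known, and we prove it directly by the Eilenberg--Watts argument (cf.\ \cite{Nyman}).

The applications to mirror symmetry and elliptic surfaces in \cite[Section 5]{Arai} are not revisited here.

\subsection{Organization of the paper}
Section \ref{sec:prelim} lists the standard facts that we use.
Section \ref{sec:FM} treats inverses and restrictions of relative kernels, and recalls twist functors.
In Section \ref{sec:half} we construct $\cR$ and deduce Theorem \ref{thm:main}.

\subsection{Notations and conventions}
\begin{enumerate}
    \item Schemes are separated and of finite type over the algebraically closed field $k$, whose characteristic is arbitrary.
    \item Inside the derived category of $\cO_Z$-modules, $D_{qc}(Z)$ consists of the objects with quasi-coherent cohomology, and $D^b(Z)$ of those with bounded coherent cohomology.
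    \item The functors $f^*$, $f_*$, $\otimes$, and $(-)^\vee$ are derived.
    \item For actual complexes $\cA$ and $\cB$ of $\cO_Z$-modules, $[\cA, \cB]$ denotes the \emph{underived} sheaf Hom complex.
    \item The morphisms $\pi \colon X \to T$ and $i \colon X_0 \hookrightarrow X$ are always as in Theorem \ref{thm:main}.
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

\subsection{Base change and Brown representability}
Let $f \colon Y \to Z$ be a morphism.
The functor $f_* \colon D_{qc}(Y) \to D_{qc}(Z)$ preserves direct sums and satisfies the \emph{projection formula} $f_*\cA \otimes \cB \cong f_*(\cA \otimes f^*\cB)$ \cite[Section 3.9]{Lipman}.
Let $g \colon Z' \to Z$ be another morphism, and let $f'$ and $g'$ be the projections from $Y \times_Z Z'$ to $Z'$ and $Y$.
If at least one of $f$ and $g$ is flat, there is the \emph{base change} isomorphism $g^*f_* \cong f'_*g'^*$ on $D_{qc}(Y)$ \cite[Theorem 3.10.3]{Lipman}.

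\begin{theorem}[{\cite[Proposition 2.5 and Theorem 3.1]{Neeman}}]\label{thm:brown}
    Let $Z$ be a scheme.
    \begin{enumerate}
        \item An object of $D_{qc}(Z)$ that receives no nonzero morphism from a perfect complex is zero.
        \item A contravariant cohomological functor from $D_{qc}(Z)$ to abelian groups that takes direct sums to products is representable.
    \end{enumerate}
\end{theorem}

\subsection{Resolutions and external products}\label{subsec:resolutions}
Every object of $D^b(Z)$ is represented by a bounded complex of coherent sheaves.
On the smooth quasi-projective variety $X$, such a complex receives a quasi-isomorphism from a bounded complex of vector bundles.
Thus $D^b(X)$ is the category of perfect complexes.
The sheaf $\cO_X$ has a resolution by injective $\cO_X$-modules that are quasi-coherent \cite[Theorem II.7.18]{RD}.

For complexes $\cA$ and $\cB$ of quasi-coherent sheaves on $X$, the termwise external product $\cA \boxtimes \cB$ on $X \times_k X$ has sections $\cA(U) \otimes_k \cB(V)$ over a product $U \times_k V$ of affine opens.
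Since $k$ is a field, it preserves quasi-isomorphisms in each variable and computes the derived external product.

\section{Fourier--Mukai transforms and twist functors}\label{sec:FM}

\subsection{Fourier--Mukai transforms}
Write $q_1, q_2$ for the projections from $X \times_T X$ to $X$, and $q_{ab}$ for those from $X \times_T X \times_T X$ to $X \times_T X$.
All of them are flat.
For $\cP, \cQ \in D_{qc}(X \times_T X)$, the \emph{relative integral functor} $\Phi_{\cP}$ on $D_{qc}(X)$ and the \emph{convolution} $\cQ * \cP$ are
\[
    \Phi_{\cP}(\cA) = q_{2*}(q_1^*\cA \otimes \cP), \qquad
    \cQ * \cP = q_{13*}(q_{12}^*\cP \otimes q_{23}^*\cQ).
\]
We use the usual consequences of base change and the projection formula.
Up to isomorphism, convolution is associative, its unit is the structure sheaf $\cO_\Delta$ of the diagonal in $X \times_T X$, the functor $\Phi_{\cO_\Delta}$ is the identity, and $\Phi_{\cQ * \cP} \cong \Phi_{\cQ}\Phi_{\cP}$ (see \cite[Tag 0FYS]{Stacks} for the last formula).

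\begin{lemma}\label{lem:identity}
    Let $\cQ \in D_{qc}(X \times_T X)$.
    If $\Phi_{\cQ}(\cM) \cong \cM$ naturally in the coherent sheaf $\cM$, then $\cQ \cong \cO_\Delta$.
\end{lemma}
\begin{proof}
    For $n \in \mathbb{Z}$ and an affine open $V \subset X$, the hypothesis gives an $\cO(V)$-linear isomorphism
    \begin{equation}\label{eq:identity}
        H^n(X \times_T V,\, q_1^*\cM \otimes \cQ) \cong H^n(V, \cM),
    \end{equation}
    natural in $\cM$ and $V$.
    Both sides commute with filtered colimits of quasi-coherent sheaves $\cM$.
    Indeed, the cohomology of $q_1^*\cM \otimes \cQ$ on an affine open is a Tor group, and the Mayer--Vietoris sequence handles finite unions of affine opens.
    A quasi-coherent sheaf is the filtered union of its coherent subsheaves, so \eqref{eq:identity} extends naturally to all quasi-coherent $\cM$.

    Take $\cM = u_*\cO_U$, where $u \colon U \hookrightarrow X$ is an affine open.
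    By base change and the projection formula, $q_1^*\cM \otimes \cQ$ is the push-forward of $\cQ|_{U \times_T X}$.
    Hence \eqref{eq:identity} becomes
    \[
        H^n(U \times_T V, \cQ) \cong H^n(U \cap V, \cO_X) = H^n(U \times_T V, \cO_\Delta).
    \]
    By naturality in $\cM$, this isomorphism is also $\cO(U)$-linear and compatible with shrinking $U$.
    In particular it is $\cO(U \times_T V)$-linear.
    The opens $U \times_T V$ are affine, cover $X \times_T X$, and are closed under intersection.
    Thus $\cQ$ is concentrated in degree zero, and the isomorphisms for $n = 0$ glue to $\cQ \cong \cO_\Delta$.
\end{proof}

\begin{proposition}\label{prop:inverse}
    Let $\cR \in D_{qc}(X \times_T X)$, and assume that $\Phi_{\cR}$ restricts to an autoequivalence of $D^b(X)$.
    \begin{enumerate}
        \item There is $\cS \in D_{qc}(X \times_T X)$ such that $\cR * \cS \cong \cO_\Delta \cong \cS * \cR$ and $\Phi_{\cS}$ preserves $D^b(X)$.
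        \item If $\cR' \in D_{qc}(X \times_T X)$ satisfies $\Phi_{\cR'} \cong \Phi_{\cR}$ on $D^b(X)$, then $\cR' \cong \cR$.
    \end{enumerate}
\end{proposition}
\begin{proof}
    The functor $\cR * -$ is exact and preserves direct sums.
    By Theorem \ref{thm:brown}(2), some object $\cS$ represents $\Hom(\cR * -, \cO_\Delta)$.

    For $\cA, \cB \in D^b(X)$, put $K(\cA, \cB) = q_1^*\cA^\vee \otimes q_2^*\cB$.
    Since $\cA$ is perfect, adjunction gives $\Hom(K(\cA, \cB), \cQ) \cong \Hom(\cB, \Phi_{\cQ}\cA)$ for every kernel $\cQ$.
    The projection formula and base change give
    \[
        \cR * K(\cA, \cB) \cong q_1^*\cA^\vee \otimes q_{13*}q_{23}^*(q_1^*\cB \otimes \cR) \cong K(\cA, \Phi_{\cR}\cB).
    \]
    Let $\Psi$ be a quasi-inverse of $\Phi_{\cR}$ on $D^b(X)$.
    We obtain isomorphisms
    \begin{align*}
        \Hom(\cB, \Psi\cA) \cong \Hom(\Phi_{\cR}\cB, \cA)
         & \cong \Hom(K(\cA, \Phi_{\cR}\cB), \cO_\Delta)                \\
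         & \cong \Hom(K(\cA, \cB), \cS) \cong \Hom(\cB, \Phi_{\cS}\cA),
    \end{align*}
    natural in $\cA$ and $\cB$.
    By the Yoneda lemma, their composite is induced by a morphism $\Psi\cA \to \Phi_{\cS}\cA$ natural in $\cA$.
    The cone of this morphism vanishes by Theorem \ref{thm:brown}(1), so $\Phi_{\cS} \cong \Psi$ on $D^b(X)$.
    Applying Lemma \ref{lem:identity} to $\cR * \cS$ and $\cS * \cR$ proves (1).

    In (2), the same lemma gives $\cS * \cR' \cong \cO_\Delta$, whence $\cR' \cong \cR * \cS * \cR' \cong \cR$.
\end{proof}

Let $j \colon X_0 \times_k X_0 \hookrightarrow X \times_T X$ be the fiber at $0$, and let $p_1, p_2$ be its projections to $X_0$.
Integral functors and convolution on $X_0$ are defined by the formulas above, with $k$ as the base.
The next lemma is standard (cf.\ \cite{Chen}), and we recall the argument.

\begin{lemma}\label{lem:restriction}
    For $\cP, \cQ \in D_{qc}(X \times_T X)$, we have
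    \[
        \Phi_{\cP}\, i_* \cong i_* \Phi_{j^*\cP}, \qquad
        i^* \Phi_{\cP} \cong \Phi_{j^*\cP}\, i^*, \qquad
        j^*(\cQ * \cP) \cong j^*\cQ * j^*\cP.
    \]
    Moreover, $j^*\cO_\Delta$ is the structure sheaf of the diagonal of $X_0$.
\end{lemma}
\begin{proof}
    For $a = 1, 2$, the morphism $j$ is the base change of $i$ along the flat morphism $q_a$.
    Therefore
    \begin{gather*}
        \Phi_{\cP}(i_*\cA) \cong q_{2*}(j_*p_1^*\cA \otimes \cP) \cong i_*p_{2*}(p_1^*\cA \otimes j^*\cP), \\
        i^*\Phi_{\cP}(\cB) \cong p_{2*}j^*(q_1^*\cB \otimes \cP) \cong p_{2*}(p_1^*i^*\cB \otimes j^*\cP).
    \end{gather*}
    Restriction to the fiber at $0$ commutes with pull-backs and tensor products, and with $q_{13*}$ because $q_{13}$ is flat.
    Hence it commutes with convolution.
    Finally, $X \times_T X$ and $\cO_\Delta$ are flat over $T$, so $j^*\cO_\Delta$ is the underived restriction.
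\end{proof}

\subsection{Spherical objects and twist functors}
Let $\Delta \colon X \to X \times_k X$ be the diagonal.
For $\cF \in D^b(X)$, restriction to the diagonal and the pairing $\cF^\vee \otimes \cF \to \cO_X$ define
\[
    \ev \colon \cF^\vee \boxtimes \cF \longrightarrow \Delta_*(\cF^\vee \otimes \cF) \longrightarrow \Delta_*\cO_X.
\]
The \emph{twist functor} $T_{\cF}$ is the integral functor over $k$ whose kernel is $\Cone(\ev) \in D^b(X \times_k X)$.
The object $\cF$ is \emph{spherical} if its support is proper, $\cF \otimes \omega_X \cong \cF$, and $\Ext^*(\cF, \cF) \cong k \oplus k[-\dim X]$.
We use this condition only through the following theorem.

\begin{theorem}[\cite{ST}]\label{thm:ST}
    If $\cF$ is spherical, then $T_{\cF}$ is an autoequivalence of $D^b(X)$.
\end{theorem}

\section{Half-spherical twists}\label{sec:half}

Let $\iota \colon X \times_T X \hookrightarrow X \times_k X$ be the natural closed immersion.

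\begin{proposition}\label{prop:lift}
    Let $\cE$ be any object of $D^b(X_0)$, and put $\cF = i_*\cE$.
    There is $\cR \in D^b(X \times_T X)$ with $\iota_*\cR \cong \Cone(\ev)$.
    In particular, $\Phi_{\cR} \cong T_{\cF}$.
\end{proposition}
\begin{proof}
    Represent $\cE$ by a bounded complex of coherent $\cO_{X_0}$-modules, and $\cF$ by the same complex regarded on $X$.
    Choose a quasi-isomorphism $r \colon \cV \to \cF$ from a bounded complex of vector bundles, and a quasi-coherent injective resolution $\cO_X \to \cI$.
    These two maps induce the horizontal arrows in the following diagram of complexes on $X \times_k X$:
    \[
        \begin{tikzcd}
            {[\cV, \cO_X]} \boxtimes \cV \ar[r] \ar[d, "\ev"'] &
            {[\cV, \cI]} \boxtimes \cV \ar[d] &
            {[\cF, \cI]} \boxtimes \cV \ar[l] \ar[r] \ar[d] &
            {[\cF, \cI]} \boxtimes \cF \ar[d, "e"] \\
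            \Delta_*\cO_X \ar[r] & \Delta_*\cI \ar[r, equal] & \Delta_*\cI \ar[r, equal] & \Delta_*\cI.
        \end{tikzcd}
    \]
    Over a product $U \times_k V$ of affine opens, the third vertical arrow sends $\varphi \otimes s$ to the section $\varphi(r(s))$ on $U \cap V$, and the other three send it to $\varphi(s)$.
    They are chain maps by the definition of the differential of a Hom complex, and the formulas show that the diagram commutes.
    The first vertical arrow represents $\ev$ because $\cV$ is a bounded complex of vector bundles.
    The functors $[\cV, -]$, $[-, \cI]$, $\boxtimes$, and $\Delta_*$ preserve quasi-isomorphisms, so all horizontal arrows are quasi-isomorphisms.
    Hence $\Cone(\ev)$ is isomorphic to the mapping cone of $e$, whose term in degree $n$ is
    \[
        \bigl([\cF, \cI] \boxtimes \cF\bigr)^{n+1} \oplus \Delta_*\cI^n.
    \]

    The ideal of $X_0$ annihilates the terms of $\cF$, and therefore those of $[\cF, \cI]$.
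    So the first summand is a sheaf of modules on $X_0 \times_k X_0$.
    The second is a sheaf of modules on the diagonal.
    Both are closed subschemes of $X \times_T X$, so the ideal of $X \times_T X$ annihilates every term of the mapping cone.
    In other words, the mapping cone equals $\iota_*\cR$ for a complex $\cR$ on $X \times_T X$.
    The cohomology of $\cR$ is bounded and coherent because that of $\iota_*\cR$ is.
    Finally, the projection formula for $\iota$ gives $\Phi_{\cR} \cong T_{\cF}$.
\end{proof}

\begin{corollary}\label{cor:main}
    If $i_*\cE$ is spherical, then the kernel $\cR$ and the functor $H_{\cE} = \Phi_{j^*\cR}$ satisfy parts \textup{(2)} and \textup{(3)} of Theorem \ref{thm:main}.
\end{corollary}
\begin{proof}
    By Theorem \ref{thm:ST}, Proposition \ref{prop:inverse} applies to $\cR$.
    This proves part (2), and provides an inverse kernel $\cS$ such that $\Phi_{\cS}$ preserves $D^b(X)$.

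    By Lemma \ref{lem:restriction}, the functors $H_{\cE}$ and $H' = \Phi_{j^*\cS}$ are mutually quasi-inverse on $D_{qc}(X_0)$, and
    \[
        i_*H_{\cE} \cong T_{i_*\cE}\, i_*, \qquad
        i_*H' \cong \Phi_{\cS}\, i_*, \qquad
        H_{\cE}\, i^* \cong i^*T_{i_*\cE}.
    \]
    Since $i$ is a closed immersion, an object $\cA \in D_{qc}(X_0)$ lies in $D^b(X_0)$ if and only if $i_*\cA$ lies in $D^b(X)$.
    The first two isomorphisms therefore show that $H_{\cE}$ and $H'$ preserve $D^b(X_0)$, so $H_{\cE}$ is an autoequivalence of $D^b(X_0)$.
    The functor $i^*$ maps $D^b(X)$ to $D^b(X_0)$ because it preserves perfect complexes.
    The first and third isomorphisms are then the two squares in part (3).
\end{proof}

\begin{remark}
    By the uniqueness of $\cR$, the functor $H_{\cE}$ is isomorphic to the half-spherical twist of \cite[Definition 4.4]{Arai}.
\end{remark}

\end{document}
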